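\documentclass[12pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{An elementary proof of the thin-film limit\\ for functionals on solenoidal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kr\"omer showed that integral energies of divergence-free fields on a thin
domain $\Gamma$-converge, weakly in $L^p$, to the convexified energy. We give a
short, self-contained proof under the same hypotheses. The convex envelope is
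reached by successive splittings of the density, each along one constant
vector. An explicit, exactly solenoidal laminate shows that no such splitting
changes the infimum of the energy on a weakly open set. The argument needs no
projections, Young measures or relaxation theorems.
\end{abstract}

\section{Introduction}

We are concerned with the energy per unit thickness of a divergence-free
field $v$ on a film $\omega\times(0,\eps)$ as $\eps\to0^+$. Throughout,
\[
 N\ge2,\quad \omega\subset\RR^{N-1}\text{ is open and bounded},\quad
 \Omega:=\omega\times(0,1),\quad 1<p<\infty,
\]
and $L^p$ stands for $L^p(\Omega;\RR^N)$. We write $x=(x',x_N)$ for points and
$u=(u',u^N)$ for fields. The substitution $u(x)=v(x',\eps x_N)$ moves the
problem to $\Omega$, where the gradient and the divergence become
\[
 \nabla_\eps:=\big(\nabla',\tfrac1\eps\partial_N\big),\qquad
 \dv_\eps u:=\dv'u'+\tfrac1\eps\partial_Nu^N .
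\]
With derivatives taken in the sense of distributions on $\Omega$, let
\[
 \cU_\eps:=\{u\in L^p\mid \dv_\eps u=0\},\qquad
 \cU_0:=\{u\in L^p\mid \partial_Nu^N=0\}.
\]
The rescaled energy is
\[
 F_\eps(u):=\begin{cases}
 \int_\Omega f(x,u)\,dx&\text{if }u\in\cU_\eps,\\
 +\infty&\text{if }u\in L^p\setminus\cU_\eps.
 \end{cases}
\]
On the density we impose, for some $C>0$, a.e.\ $x\in\Omega$ and all
$\mu\in\RR^N$, the conditions
\begin{gather}
 f:\Omega\times\RR^N\to\RR\text{ is a Carath\'eodory function},\tag{f:0}\label{f0}\\
 |f(x,\mu)|\le C|\mu|^p+C,\tag{f:1}\label{f1}\\
 f(x,\mu)\ge \tfrac1C|\mu|^p-C.\tag{f:2}\label{f2}
\end{gather}
The exceptional null set of points $x$ is ignored from now on. The lower and
upper $\Gamma$-limits of $F_\eps$ at $u$ are the infima of
$\liminf_{\eps\to0^+}F_\eps(u_\eps)$ and $\limsup_{\eps\to0^+}F_\eps(u_\eps)$,
respectively, over all families with $u_\eps\wto u$ weakly in $L^p$. If they
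agree, their common value is the $\Gamma$-limit.

For gradients, limits of this kind go back to \textsc{Le Dret} and
\textsc{Raoult} \cite{LR}. The solenoidal problem was solved by
\textsc{Kr\"omer} \cite{Kr}. His recovery sequence combines
Carath\'eodory's theorem on convex hulls with nested laminates that are almost
solenoidal in $W^{-1,p}$. These are corrected by the Fourier projection of
\textsc{Fonseca} and \textsc{M\"uller} \cite{FM}, and general data are reduced
to piecewise constant ones by the Scorza-Dragoni theorem.

\textsc{Kreisbeck} and \textsc{Rindler} \cite{KR} later treated a class of
constant-rank constraints $\mathcal Au=0$ by an analysis of Fourier symbols.
For Lipschitz $\omega$, their Theorem~1.1 contains Kr\"omer's result. Their
upper bound involves the $\mathcal A$-quasiconvex envelope, which describes
relaxation on a fixed domain by a theorem of \textsc{Braides},
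\textsc{Fonseca} and \textsc{Leoni} \cite{BFL}. Quoting that theorem gives a
quick route to the result below, but leaves the construction of the
microstructure to the general theory of \cite{FM,BFL}. Our purpose is a short
proof that includes this construction.

\begin{thm}[Kr\"omer \cite{Kr}]\label{thm:main}
Under \eqref{f0}--\eqref{f2}, the functionals $F_\eps$ $\Gamma$-converge as
$\eps\to0^+$, with respect to weak convergence in $L^p$, to
\[
 F_0(u):=\begin{cases}
 F^{**}(u):=\int_\Omega f^{**}(x,u)\,dx&\text{if }u\in\cU_0,\\
 +\infty&\text{if }u\in L^p\setminus\cU_0.
 \end{cases}
\]
Here $f^{**}(x,\cdot)$ is the largest convex function below $f(x,\cdot)$.
\end{thm}

The substance of the theorem is the upper bound. We obtain it by lowering the
density in steps, $f=f_0\ge f_1\ge\dots\searrow f^{**}$, where each step offers
the option of splitting along one prescribed vector with one prescribed volume
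fraction (Lemma~\ref{lem:env}). A single laminate shows that such a step does
not change the infimum of the energy on a relatively weakly open subset of
$\cU_\eps$ (Lemma~\ref{lem:lam}). Since only infima are compared, laminates
never have to be nested by hand. Since the splitting vector is constant, the
dependence on $x$ enters only through the measurable set on which splitting
lowers the energy.

Several ingredients are borrowed. The vertical corrector in
Lemma~\ref{lem:con} and the lower bound are those of \cite[Section~2]{Kr}. The
outline of the upper bound, strong approximation of the constraint followed
by relaxation, should be credited to \cite{KR}; see Proposition~4.1 there for
the first step. Lemma~\ref{lem:env} is a variant of the successive lamination
of \textsc{Kohn} and \textsc{Strang} \cite[Section~5C]{KS}, who minimize over
all splittings at every step. Localizing a plane wave by cutting off its
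potential is a standard device, used for instance in \cite{DS}. What we add is
the use of one fixed splitting at a time together with the comparison of
infima, which reduces the relaxation step to a direct computation.

\section{Preliminary observations}

By a \emph{density} we mean a Carath\'eodory function $g$ on
$\Omega\times\RR^N$ that satisfies \eqref{f1} with some constant. For every
density,
\begin{equation}\label{cont}
 v_n\to v\ \text{ in }L^p\quad\Longrightarrow\quad
 g(\cdot,v_n)\to g(\cdot,v)\ \text{ in }L^1(\Omega).
\end{equation}
This follows from dominated convergence, since each subsequence of $(v_n)$ has
a further subsequence that converges a.e.\ and has a majorant in $L^p$.

We begin with the limit of the constraint.

\begin{lem}\label{lem:con}
{\rm(i)} If $\eps_n\to0^+$, $u_n\in\cU_{\eps_n}$ and $u_n\wto u$ in $L^p$, then
$u\in\cU_0$.

{\rm(ii)} Every $u\in\cU_0$ is the strong $L^p$-limit, as $\eps\to0^+$, of
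fields $\bar u_\eps\in\cU_\eps$.
\end{lem}

\begin{proof}
For (i), pass to the distributional limit in
$\partial_Nu_n^N=-\eps_n\dv'u_n'$.

For (ii), extend $u$ by zero to $\RR^{N-1}\times(0,1)$, and let $v_\eps$ be its
convolution, in $x'$ only, with a standard mollifier of radius $\sqrt\eps$.
Then $v_\eps\to u$ in $L^p$, and $v_\eps^N$ is independent of $x_N$ because
$u^N$ is. Moreover, $\|\dv'v_\eps'\|_{L^p}\le c\,\eps^{-1/2}\|u\|_{L^p}$ with
$c$ independent of $\eps$. The field
\[
 \bar u_\eps(x):=v_\eps(x)-\eps\,e_N\int_0^{x_N}\dv'v_\eps'(x',t)\,dt
\]
satisfies $\dv_\eps\bar u_\eps=0$ and
$\|\bar u_\eps-v_\eps\|_{L^p}\le c\sqrt\eps\,\|u\|_{L^p}$.
\end{proof}

Next we describe the convex envelope. For $\theta\in(0,1)$ and $a\in\RR^N$,
the \emph{splitting} of $g$ is
\[
 S_{\theta,a}g(x,\mu):=\theta\,g\big(x,\mu+(1-\theta)a\big)
 +(1-\theta)\,g(x,\mu-\theta a).
\]
Convexity of $g$ in $\mu$ means precisely that $g\le S_{\theta,a}g$ for all
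$(\theta,a)$. Fix a dense sequence $(\theta_k,a_k)_{k\ge1}$ in
$(0,1)\times\RR^N$ and define
\begin{equation}\label{fk}
 f_0:=f,\qquad f_k:=\min\{f_{k-1},\,S_{\theta_k,a_k}f_{k-1}\}.
\end{equation}

\begin{lem}\label{lem:env}
The functions $f_k$ and $f^{**}$ are densities, and $f_k\searrow f^{**}$
pointwise.
\end{lem}

\begin{proof}
By induction, $f_k$ is a Carath\'eodory function with
$-C\le f^{**}\le f_k\le f$, where we use
$f^{**}\le S_{\theta_k,a_k}f^{**}$. So each $f_k$ is a density, and the
decreasing limit $h:=\lim_kf_k$ satisfies $f^{**}\le h\le f$. For $k>j$,
\[
 h\le f_k\le S_{\theta_k,a_k}f_{k-1}\le S_{\theta_k,a_k}f_j .
\]
The pairs $(\theta_k,a_k)$ with $k>j$ are still dense, and $f_j(x,\cdot)$ is
continuous. Hence $h\le S_{\theta,a}f_j$ for all $(\theta,a)$. Letting
$j\to\infty$ gives $h\le S_{\theta,a}h$. Thus $h$ is convex in $\mu$, and
$h=f^{**}$. Finally, $h$ is measurable in $x$ as a pointwise limit, and
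continuous in $\mu$ as a finite convex function.
\end{proof}

\begin{prop}[lower bound]\label{prop:lb}
If $u_\eps\wto u$ in $L^p$, then
$\liminf_{\eps\to0^+}F_\eps(u_\eps)\ge F_0(u)$.
\end{prop}

\begin{proof}
We may assume that the lower limit is finite and is attained along a sequence
$\eps_n\to0^+$ with $u_{\eps_n}\in\cU_{\eps_n}$. Then $u\in\cU_0$ by
Lemma~\ref{lem:con}(i). The functional $F^{**}$ is convex and, by
\eqref{cont}, continuous on $L^p$. It is therefore weakly lower
semicontinuous, and the claim follows from $F_{\eps_n}\ge F^{**}$.
\end{proof}

\section{A relaxation problem at fixed thickness}

In this section we fix $\eps>0$ and a weakly open set $W\subset L^p$ that meets
$\cU_\eps$. For a density $g$, put
\[
 m(g):=\inf\Big\{\int_\Omega g(x,w)\,dx\;\Big|\;w\in W\cap\cU_\eps\Big\}.
\]

\begin{lem}\label{lem:lam}
For every density $g$, every $\theta\in(0,1)$ and every $a\in\RR^N$,
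\[
 m(g)=m\big(\min\{g,S_{\theta,a}g\}\big).
\]
\end{lem}

\begin{proof}
Only ``$\le$'' requires an argument. Fix $w\in W\cap\cU_\eps$ and
$\varphi\in C_c^\infty(\Omega)$.

\smallskip\noindent
\textbf{\underline{Step 1}:} A solenoidal laminate with amplitude $\varphi a$.

\noindent
Since $N\ge2$, there is a unit vector $b$ orthogonal to $a$. Set
\[
 A:=a\otimes b-b\otimes a,\qquad \ell(x):=b'\cdot x'+\eps\,b^Nx_N .
\]
Then $A$ is antisymmetric, $Ab=a$ and $\nabla_\eps\ell=b$. Let $\chi$ be the
$1$-periodic function equal to $1$ on $[0,\theta)$ and to $0$ on $[\theta,1)$.
The function $s(t):=\int_0^t(\chi(\tau)-\theta)\,d\tau$ is bounded and Lipschitz.
As $\ell$ is linear and nonzero, the periodic oscillations
$\chi_n:=\chi(n\ell)$ converge weakly$*$ in $L^\infty(\Omega)$ to their mean
$\theta$. Define
\begin{equation}\label{zn}
 z_n:=A\nabla_\eps\Big(\frac{\varphi\,s(n\ell)}{n}\Big)
 =(\chi_n-\theta)\,\varphi a+r_n,\qquad
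 r_n:=\frac{s(n\ell)}{n}\,A\nabla_\eps\varphi .
\end{equation}
Antisymmetry gives $\dv_\eps(A\nabla_\eps\psi)=0$ for every distribution
$\psi$, so $z_n\in\cU_\eps$. Also, $r_n\to0$ uniformly, and hence $z_n\wto0$ in
$L^p$. Consequently $w+z_n\in W\cap\cU_\eps$ for all large $n$.

\smallskip\noindent
\textbf{\underline{Step 2}:} Its energy.

\noindent
Because $\chi_n$ takes only the values $0$ and $1$,
\[
 g(x,w+z_n)=\chi_n\,g\big(x,w+(1-\theta)\varphi a+r_n\big)
 +(1-\chi_n)\,g\big(x,w-\theta\varphi a+r_n\big).
\]
By \eqref{cont}, the two factors involving $g$ converge strongly in
$L^1(\Omega)$, while $\chi_n\to\theta$ weakly$*$ in $L^\infty(\Omega)$.
Integrating and letting $n\to\infty$, we obtain
\begin{equation}\label{key}
 m(g)\le\int_\Omega\Big[\theta\,g\big(x,w+(1-\theta)\varphi a\big)
 +(1-\theta)\,g\big(x,w-\theta\varphi a\big)\Big]\,dx .
\end{equation}
By \eqref{cont} again, the right-hand side depends continuously on
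$\varphi\in L^p(\Omega)$. So \eqref{key} extends from $C_c^\infty(\Omega)$ to
all $\varphi\in L^p(\Omega)$. We take for $\varphi$ the characteristic function
of the measurable set
\[
 \big\{x\in\Omega\;\big|\;S_{\theta,a}g(x,w(x))<g(x,w(x))\big\}.
\]
The integrand in \eqref{key} then equals $\min\{g,S_{\theta,a}g\}(x,w(x))$.
Taking the infimum over $w$ completes the proof.
\end{proof}

\begin{prop}\label{prop:relax}
We have $m(f)=m(f^{**})$.
\end{prop}

\begin{proof}
Clearly $m(f)\ge m(f^{**})$. Conversely, \eqref{fk} and Lemma~\ref{lem:lam}
give $m(f)=m(f_k)$ for all $k$. For any $w\in W\cap\cU_\eps$,
Lemma~\ref{lem:env} and dominated convergence then yield
\[
 m(f)\le\int_\Omega f_k(x,w)\,dx\;\underset{k\to\infty}{\longrightarrow}\;
 \int_\Omega f^{**}(x,w)\,dx .\qedhere
\]
\end{proof}

\begin{rem}
The main obstacle identified in \cite{Kr} is the factor $1/\eps$ produced by a
cut-off in the direction $x_N$. In \eqref{zn} it appears only in $r_n$, which
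is of order $1/(n\eps)$, and it is harmless because $n\to\infty$ at fixed
$\eps$. Positive thickness is essential here: the example in
\cite[Section~3]{Kr} shows that Proposition~\ref{prop:relax} fails with
$\cU_0$ in place of $\cU_\eps$.
\end{rem}

\section{The upper bound}

It remains to apply Proposition~\ref{prop:relax} to shrinking weak
neighborhoods. Together with Proposition~\ref{prop:lb}, the next statement
proves Theorem~\ref{thm:main}.

\begin{prop}[upper bound]\label{prop:ub}
For every $u\in\cU_0$ there are $u_\eps\in\cU_\eps$ with $u_\eps\wto u$ in
$L^p$ and $\limsup_{\eps\to0^+}F_\eps(u_\eps)\le F^{**}(u)$.
\end{prop}

\begin{proof}
Take $\bar u_\eps$ from Lemma~\ref{lem:con}(ii) and a dense sequence
$(\psi_i)_{i\ge1}$ in the dual space $L^{p/(p-1)}(\Omega;\RR^N)$. The set
\[
 W_\eps:=\Big\{w\in L^p\;\Big|\;
 \Big|\int_\Omega(w-\bar u_\eps)\cdot\psi_i\,dx\Big|<\eps
 \ \text{ for all }i\le1/\eps\Big\}
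\]
is weakly open and contains $\bar u_\eps$. By Proposition~\ref{prop:relax} with
$W=W_\eps$, there is $u_\eps\in W_\eps\cap\cU_\eps$ such that
\[
 F_\eps(u_\eps)\le F^{**}(\bar u_\eps)+\eps .
\]
The right-hand side tends to $F^{**}(u)$ by \eqref{cont}, which proves the
energy bound. By \eqref{f2}, it also follows that $u_\eps$ stays bounded in
$L^p$ as $\eps\to0^+$. Since $u_\eps\in W_\eps$ and $\bar u_\eps\to u$, we have
$\int_\Omega(u_\eps-u)\cdot\psi_i\,dx\to0$ for every $i$. Hence $u_\eps\wto u$.
\end{proof}

\begin{rem}
As noted in \cite{Kr}, the theorem extends to fields with values in
$\RR^{N\times M}$ and solenoidal columns, provided $M\le N-1$. The present
proof covers this case too. In Lemma~\ref{lem:lam}, choose $b$ orthogonal to
all $M$ columns of the matrix $a$. Then apply formula \eqref{zn}, as well as
Lemma~\ref{lem:con}, to each column.
\end{rem}

\end{document}
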